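\documentclass[12pt]{amsart}
\usepackage{amssymb}
\let\leq\leqslant \let\geq\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\U}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Rc}{\check R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Light cones and qKZ equations]
{Light cones of elliptic $R$-matrix circuits and the qKZ equations with real step}
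\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In this paper we estimate, from above and from below, how far an arbitrary product of unitary elliptic $R$-matrices spreads local operators. We use the answer to solve the elliptic quantum Knizhnik--Zamolodchikov (qKZ) equations with real step on an infinite spin chain. The qKZ equations \cite{FR,JMN} are
\[
\Psi(z_1,\dots,z_j+p,\dots,z_n)=K_j(z_1,\dots,z_n;\tau,\eta,p)\,\Psi(z_1,\dots,z_n),
\]
where $K_j$ is a product of $R$-matrices with modulus $\tau$ and anisotropy $\eta$. For the dynamical version of these equations, Felder, Tarasov and Varchenko \cite{FTV} gave integral solutions when $\Im p>0$ and Bethe eigenvectors when $p=0$. Takebe \cite{Ta} gave integral solutions in the vertex version.

We take $p$ real and use Baxter's eight-vertex $R$-matrix in the regime where it is unitary. The equations then describe the unitary evolution of an interacting spin chain under a quasiperiodic drive. The natural question is what happens to local observables at long times and in infinite volume.

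We answer it for every product of $R$-matrices in which the spectral parameters (``rapidities'') are carried along lines, as in Baxter's $Z$-invariant model \cite{B2}. We call such a product a circuit. A circuit of depth $t$ can spread an operator over at most $t$ sites in each direction. It turns out that the true distance is governed by the {\em flux}: the signed measure that counts the rapidities which have crossed a given bond to the right, minus those which have crossed it to the left.

Our main result is an explicit formula for the image of a local spin operator in terms of the flux (Theorem \ref{tformula}). It implies a Lieb--Robinson bound in which time is replaced by a very weak norm of the flux, and the depth does not appear at all (Theorem \ref{tupper}). A distance of this order is actually reached whenever the flux is large and is not concentrated in high Fourier modes (Theorem \ref{tlower}). No small parameter is involved.

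Here are two consequences. First, apply the gate $\Rc(u+tp)$ at time $t$ to all odd or to all even bonds, alternately. This is a translation invariant, interacting chain without disorder. If $p$ is Diophantine, every local operator stays exponentially localized for all times, and the evolution returns arbitrarily close to the identity. More generally, the qKZ equations on the infinite chain have a fundamental solution which is a periodic factor times a Gaussian with values in a circle group, so that their monodromy is abelian (Theorem \ref{tqkz}). If $p$ is rational and $u$ is generic, the same chain is ballistic.

Second, let the rapidities be independent random variables. If the two families of lines have the same nondegenerate distribution modulo $1$, the light cone has width of order $\sqrt t$. If the distributions differ, it has width of order $t$ (Theorem \ref{trandom}).

The proofs build on three known ideas. One is the solution of the quantum inverse scattering problem \cite{KMT,MT,GK}. Another is the quasilocality of logarithmic derivatives of transfer matrices, found in \cite{IMP} for the Hilbert--Schmidt norm. We need it in the operator norm, uniformly in the inhomogeneities, and we get it from fusion \cite{KRS} and the Schwarz lemma. The third is the boost operator \cite{Te,Th}, of which we use an inhomogeneous version.

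Circuits of $R$-matrices with constant rapidities were studied in \cite{VZP}, and transport in certain random ones in \cite{WLZY}. Equations of KZ and qKZ type were used for time dependent quantum systems in \cite{S+,P}. For general quasiperiodic drives of high frequency, heating is known to be slow \cite{EHD}. Localization under such drives in the presence of disorder is discussed in \cite{LCC}, and solvable localized models of other kinds are given in \cite{KGRG,BKP}.

Section \ref{sR} introduces circuits, their flux and the qKZ equations. The formula for local operators is derived in Section \ref{sT}. Sections \ref{sU} and \ref{sL} contain the upper and the lower bound, and Sections \ref{sQ} and \ref{sRand} the applications. The estimate on which everything rests, Proposition \ref{pdecay}, is proved in Section \ref{sF}.

Three limitations should be stated. The norms of the flux in the two bounds have different exponential weights. On a finite circle, localization is obtained only up to times exponentially large in its length. Finally, we do not treat the dynamical $R$-matrices of \cite{FTV}.

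\section{$R$-matrices, circuits and qKZ equations}\label{sR}

\subsection{$R$-matrices}
Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions for the lattice $\Z+\tau\Z$, with $\theta_1$ odd, and put $(\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3)=(\theta_1,\theta_4,\theta_3,\theta_2)$. We assume throughout that $\tau$ and $\eta$ are purely imaginary and that
\begin{equation}\label{regime}
0<4h<\Im\tau,\qquad h=\Im\eta .
\end{equation}
The six-vertex limit $\tau=i\infty$ is allowed. There the $\vartheta_\alpha(u)$ are replaced by $\sin\pi u,\,1,\,1,\,\cos\pi u$.

Let $V=\C^2$, let $\sigma^0=\Id$ and let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. Baxter's $R$-matrix \cite{B1,Sk} is
\[
R(u)=\frac{\vartheta_0(2\eta)}{2\,\vartheta_0(u+2\eta)}
\sum_{\alpha=0}^3\frac{\vartheta_\alpha(u+\eta)}{\vartheta_\alpha(\eta)}\;
\sigma^\alpha\otimes\sigma^\alpha .
\]
We set $\Rc(u)=PR(u)$, where $P$ is the flip. Subscripts indicate the tensor factors on which an operator acts. Let $b_0\in V\otimes V$ be a skew-symmetric unit vector. The vectors $b_\alpha=(\sigma^\alpha\otimes1)b_0$ form an orthonormal basis. We use the following standard properties.
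\begin{enumerate}
\item[I.] The Yang--Baxter equation
\[
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\]
\item[II.] The spectral decomposition
\[
\Rc(u)\,b_\alpha=e_\alpha(u)\,b_\alpha,\qquad
e_\alpha(u)=\frac{\vartheta_\alpha(\eta-u/2)}{\vartheta_\alpha(\eta+u/2)} .
\]
Hence $R(0)=P$, $R(u)R(-u)=\Id$ and $R(u)^*=R(-\bar u)$. The matrix $R(u)$ is holomorphic and invertible for $|\Im u|<2h$, and unitary for real $u$.
\item[III.] Crossing symmetry. Let $\tilde R(u)$ be obtained from $R(u)$ by changing the sign of the terms with $\alpha=1,2,3$. Then
\[
\tilde R(u)=\frac{\vartheta_0(u)}{\vartheta_0(u+2\eta)}\,R(-u-2\eta).
\]
\item[IV.] $R(u+1)=(\sigma^3\otimes1)R(u)(\sigma^3\otimes1)$. In particular $R(u+2)=R(u)$.
\end{enumerate}

We fix a number $\rho$ with $0<\rho<h$. Unless stated otherwise, $C$ and $\gamma$ denote positive constants that depend only on $\tau,\eta,\rho$ and may change from line to line.

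\subsection{Circuits and their flux}
Let $\A$ be the $C^*$-algebra $\bigotimes_{j\in\Z}\End(V)$. Its elements with finite support are called local. We write $\langle A\rangle$ for the normalized trace, $(A,B)=\langle A^*B\rangle$ and $\|A\|_2=(A,A)^{1/2}$. For $I\subset\Z$, let $E_I$ be the normalized partial trace over the sites outside $I$. It is an orthogonal projection. Since it is an average of conjugations by unitaries,
\begin{equation}\label{eE}
\|B-E_IB\|\leq\sup\{\|[B,A]\|:\ A\text{ local},\ \|A\|\leq1,\ \supp A\cap I=\emptyset\}.
\end{equation}

A {\em configuration} is a sequence $z=(z_j)_{j\in\Z}$ of real numbers. The {\em gate} on the bond $(j,j+1)$ is the unitary operator $\Rc_{j,j+1}(z_j-z_{j+1})$. Applying it interchanges the entries $z_j$ and $z_{j+1}$ of the configuration. A {\em layer} consists of the gates on a finite or infinite set of disjoint bonds.

\begin{definition}
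A {\em circuit} from $z$ to $z'$ is a finite sequence of layers that starts at the configuration $z$ and ends at $z'$. If $U$ is the product of its gates, with later gates on the left, we denote by $\U$ the automorphism $B\mapsto UBU^{-1}$ of $\A$. The {\em flux} of the circuit at $c\in\Z$ is the signed measure
\[
\mu_c=\sum(\delta_x-\delta_y)
\]
on $\R$. The sum is over the gates on the bond $(c,c+1)$, and $x,y$ are the entries at $c$ and $c+1$ just before the gate is applied.
\end{definition}

The automorphism $\U$ is well defined even if the layers are infinite. Its inverse is given by a circuit with flux $-\mu_c$. We have
\begin{equation}\label{ediv}
\mu_c-\mu_{c-1}=\delta_{z_c}-\delta_{z'_c}.
\end{equation}
A circuit is {\em finite} if it has finitely many gates. In that case $\mu_c=\sum_{m\leq c}(\delta_{z_m}-\delta_{z'_m})$. If we delete from a circuit all gates outside $[-N,N]$, we get a finite circuit. On any fixed interval it has the same gates, fluxes and final configuration as the original one, once $N$ is large.

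Put $\hat\mu(k)=\int e^{2\pi ikv}d\mu(v)$ and
\[
\|\mu\|_+=\sum_{k\geq1}e^{-2\pi\rho k}|\hat\mu(k)|,\qquad
\|\mu\|_-=\sup_{k\geq1}\,e^{-4\pi hk}|\hat\mu(k)| .
\]
Clearly $\|\mu\|_-\leq\|\mu\|_+$. Both numbers can stay bounded while the number of gates on the bond tends to infinity.

\subsection{qKZ equations}\label{ssqkz}
Let $n\geq2$ and $p\in\R$. The qKZ operators on $V^{\otimes n}$ are
\begin{multline*}
K_j=R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j,1}(z_j-z_1+p)\\
\times R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}).
\end{multline*}
They depend only on differences, so we take $z$ in $\cZ=\{z\in\R^n:\sum z_j=0\}$. Let $\Gamma=\cZ\cap\Z^n$. We extend $z\in\cZ$ to a configuration by
\[
z_{m+n}=z_m-p .
\]
For $j=1,\dots,n$, let $w_j$ interchange $z_m$ and $z_{m+1}$ for all $m\equiv j\bmod n$. These maps preserve $\cZ$. They generate an action of the affine symmetric group, which contains the translations by $p\Gamma$. The qKZ equations can be written in the exchange form
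\begin{equation}\label{eexch}
\Psi(w_jz)=\Rc_{j,j+1}(z_j-z_{j+1})\Psi(z),\qquad j=1,\dots,n,
\end{equation}
with the tensor factors numbered modulo $n$. The translations then act by products of the operators $K_j^{\pm1}$.

On the infinite chain we apply the gate $\Rc(z_j-z_{j+1})$ to all bonds $(m,m+1)$ with $m\equiv j\bmod n$. This is a layer from $z$ to $w_jz$. Let $\mathcal R_j(z)$ be its automorphism. A sequence of such layers is a {\em periodic circuit}. The {\em qKZ equations on the infinite chain} are the equations
\begin{equation}\label{eqkz}
\Psi(w_jz)=\mathcal R_j(z)\circ\Psi(z),\qquad j=1,\dots,n,
\end{equation}
for a function $\Psi$ on $\cZ$ whose values are automorphisms of $\A$. On a circle of $Nn$ sites the same layers are products of the operators \eqref{eexch} for $Nn$ points and step $Np$. So \eqref{eqkz} is a thermodynamic limit of the usual equations.

\section{Local operators and transfer matrices}\label{sT}

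In this section we express $\U(\sigma^\alpha_c)$ through the final configuration, the number $z_c$ and the flux $\mu_c$.

\subsection{An auxiliary line}
Let $V_a$ be an auxiliary copy of $V$. From now on $\alpha,\beta$ run over $1,2,3$. We define scalar functions $\psi_\alpha,\varphi_0,\varphi_\alpha$ and a $3\times3$ matrix $L_j(u)$, whose entries are operators on the site $j$, by
\begin{align}
R_{aj}(u)^{-1}\sigma_a^\alpha R_{aj}(u)&=\psi_\alpha(u)\,\sigma_j^\alpha+\sum_\beta\sigma_a^\beta\,L_j(u)_{\beta\alpha},\label{eL}\\
R_{aj}(u)^{-1}\partial_uR_{aj}(u)&=\varphi_0(u)+\sum_\alpha\varphi_\alpha(u)\,\sigma_a^\alpha\sigma_j^\alpha .\label{ephi}
\end{align}
The first term in \eqref{eL} has this form because $R(u)$ commutes with every $\sigma^\beta\otimes\sigma^\beta$. From $R(0)=P$ we get
\[
\psi_\alpha(0)=1,\qquad L_j(0)=0 .
\]
The function $\psi_\alpha(u)=\langle\sigma_j^\alpha R_{aj}(-u)\sigma_a^\alpha R_{aj}(u)\rangle$ is even, since $R_{aj}=R_{ja}$. Let $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,-1,1)$. By IV, the shift $u\mapsto u+1$ multiplies $\psi_\alpha$ and $\varphi_\alpha$ by $\epsilon_\alpha$, and $L_j(u)_{\beta\alpha}$ by $\epsilon_\beta\epsilon_\alpha$. For real $u$, the $\psi_\alpha$ are real, $\varphi_0$ and the $\varphi_\alpha$ are imaginary, and the entries of $L_j$ are Hermitian.

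Given a configuration $z$, put $L_{[j,l]}(v)=L_j(v-z_j)\cdots L_l(v-z_l)$. The empty product is the identity.

\begin{proposition}\label{pdecay}
There is $\kappa\in(0,1)$, depending only on $h$ and $\rho$, such that
\[
\|L_I(v)_{\beta\alpha}\|\leq C\kappa^{|I|}
\]
for all configurations, all finite intervals $I$ and all $v$ with $|\Im v|\leq\rho$.
\end{proposition}

The proof is given in Section \ref{sF}.

The monodromy matrix of an interval is
\[
M_{[j,l]}(v;z)=R_{al}(v-z_l)\cdots R_{aj}(v-z_j).
\]
For $j\leq c$ and for $j<l$, respectively, let
\begin{align*}
S^\alpha_{j,c}(v;z)&=\sum_\beta\psi_\beta(v-z_j)\,\sigma_j^\beta\,L_{[j+1,c]}(v)_{\beta\alpha},\\
X_{j,l}(v;z)&=\sum_\alpha S^\alpha_{j,l-1}(v;z)\,\varphi_\alpha(v-z_l)\,\sigma_l^\alpha .
\end{align*}
By Proposition \ref{pdecay},
\begin{equation}\label{ebound}
\|S^\alpha_{j,c}(v;z)\|\leq C\kappa^{c-j},\qquad\|X_{j,l}(v;z)\|\leq C\kappa^{l-j},\qquad|\Im v|\leq\rho .
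\end{equation}
Thus $S_c^\alpha(v;z)=\sum_{j\leq c}S^\alpha_{j,c}(v;z)$ converges in $\A$. Note that $S_c^\alpha(z_c;z)=\sigma_c^\alpha$. Iterating \eqref{eL} gives
\begin{equation}\label{eforget}
M_{[m,c]}^{-1}\,\sigma_a^\alpha\,M_{[m,c]}=\sum_{j=m}^cS^\alpha_{j,c}+\sum_\beta\sigma_a^\beta\,L_{[m,c]}(v)_{\beta\alpha}.
\end{equation}
So only an exponentially small part of $\sigma_a^\alpha$ remains on the auxiliary line.

The operator $X_{j,l}(v;z)$ is $1$-periodic in $v$ and skew-Hermitian for real $v$. It is a combination of products of Pauli matrices whose first and last nontrivial factors are at $j$ and $l$. Hence operators $X_{j,l}$ with different pairs $(j,l)$ are orthogonal, and $E_IX_{j,l}=0$ for an interval $I$ not containing $[j,l]$. For a finite interval $I$ put $X_I=\sum_{[j,l]\subset I}X_{j,l}$.

\begin{lemma}\label{lcov}
If all gates of a circuit from $z$ to $z'$ lie in the finite interval $I$, then
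\[
UM_I(v;z)U^{-1}=M_I(v;z'),\qquad UX_I(v;z)U^{-1}=X_I(v;z').
\]
\end{lemma}
\begin{proof}
For one gate the first identity is the Yang--Baxter equation. By \eqref{ephi} and \eqref{eforget}, $X_I$ is the traceless part of $\frac12\tr_a(M_I^{-1}\partial_vM_I)$. This gives the second identity.
\end{proof}

\subsection{Transfer matrices}
Consider the sites $-N,\dots,N$. For $A\in\End(V)$ and $-N-1\leq c\leq N$ put
\[
T(v)=\tr_aM_{[-N,N]}(v),\qquad T_c(v;A)=\tr_a\bigl(M_{[c+1,N]}(v)\,A_a\,M_{[-N,c]}(v)\bigr).
\]
The transfer matrices $T(v)$ commute with each other, by I. The operators $H_c=T(z_c)$ are the qKZ operators with step zero. The next lemma is a form of the solution of the inverse problem \cite{KMT,MT,GK}.

\begin{lemma}\label{linv}
For $-N\leq c\leq N$ the operator $H_c$ is unitary, and
\[
T_c(z_c;A)=H_cA_c,\qquad T_c(v;A)\,H_c=H_c\,T_{c-1}(v;A).
\]
\end{lemma}
\begin{proof}
Write $M_a^+=M_{[c+1,N]}(v)$ and $M_a^-=M_{[-N,c-1]}(v)$. Let $M_c^\pm$ be the same products with $V_a$ replaced by the site $c$ and $v$ by $z_c$. At $v=z_c$ we have
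\[
T_c(z_c;A)=\tr_a(M_a^+A_aP_{ac}M_a^-)=M_c^-M_c^+A_c .
\]
In particular $H_c=M_c^-M_c^+$ is unitary. Let $R_{ac}=R_{ac}(v-z_c)$. By I we have $R_{ac}M_a^\pm M_c^\pm=M_c^\pm M_a^\pm R_{ac}$. Also, $\tr_a$ is cyclic for factors that act on disjoint sets of sites. Therefore
\begin{align*}
\tr_a(M_a^+A_aR_{ac}M_a^-)\,M_c^-M_c^+
&=M_c^-\tr_a(M_a^+A_aM_a^-R_{ac})\,M_c^+\\
&=M_c^-\tr_a(R_{ac}M_a^+M_c^+A_aM_a^-)\\
&=M_c^-M_c^+\tr_a(M_a^+R_{ac}A_aM_a^-).\qedhere
\end{align*}
\end{proof}

Now regard $[-N,N]$ as a circle. The definitions of $S^\alpha_{j,c}$ and $X_{j,l}$ make sense for its arcs, and \eqref{ebound} still holds.

\begin{lemma}\label{lasym}
As $N\to\infty$, uniformly in real $v$ and in the configuration,
\begin{align*}
T(v)^*T(v)&=1+O(\kappa^{2N}),\\
T(v)^{-1}T_c(v;\sigma^\alpha)&=\sum_jS^\alpha_{j,c}(v)+O(\kappa^{2N}),\\
T(v)^{-1}\partial_vT(v)&=\sum_l\varphi_0(v-z_l)+\sum_{j,l}X_{j,l}(v)+O(N\kappa^{2N})
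\end{align*}
in the operator norm. The sums of operators run over arcs of at most $2N$ sites.
\end{lemma}
\begin{proof}
Let $M=M_{[-N,c]}M_{[c+1,N]}$, the monodromy matrix of the circle cut after $c$. It is unitary, and by cyclicity $T=\tr_aM$ and $T_c(v;A)=\tr_a(A_aM)$. For any operator $Z$ we have $Z+\sum_\alpha\sigma_a^\alpha Z\sigma_a^\alpha=2\tr_aZ$. Taking $Z=M^{-1}$, multiplying by $M$ and applying $\tr_a$, we get
\[
T^*T=1+\frac12\sum_\alpha\tr_a(\sigma_a^\alpha M^{-1}\sigma_a^\alpha M).
\]
By \eqref{eforget} the last term is the sum of the diagonal entries of a product of $2N+1$ matrices $L_j$. This proves the first claim, and shows that $\|T^{-1}\|\leq2$ for large $N$. The second claim follows by inserting \eqref{eforget} in $T_c(v;\sigma^\alpha)=\tr_a(M\cdot M^{-1}\sigma_a^\alpha M)$. The third follows from the second, since \eqref{ephi} gives
\[
\partial_vT(v)=\sum_l\Bigl(\varphi_0(v-z_l)\,T(v)+\sum_\alpha T_{l-1}(v;\sigma^\alpha)\,\varphi_\alpha(v-z_l)\,\sigma_l^\alpha\Bigr).\qedhere
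\]
\end{proof}

\subsection{The formula}
We recall the Lieb--Robinson theorem \cite{LR}, in the form that follows from \cite[Section 3]{NSY}. Let $Q=(Q_I)$ be a family of skew-Hermitian operators indexed by the finite intervals of $\Z$, or by the arcs of a circle. Suppose that $\supp Q_I\subset I$ and $\|Q_I\|\leq J\kappa^{|I|}$. Then conjugation by $\exp\sum Q_I$ defines an automorphism $e^{\ad Q}$; on $\Z$ it is the limit over finite intervals. For local $A$ and $B$,
\begin{equation}\label{eLR}
\|[e^{\ad Q}B,A]\|\leq C\|A\|\|B\|\,|\supp B|\,e^{CJ-\gamma\dist(\supp A,\,\supp B)} .
\end{equation}
Moreover, as long as $J$ stays bounded, $e^{\ad Q}B$ depends continuously on $Q$ under termwise convergence. This includes the case of circles $[-N,N]$ with $N\to\infty$. (The continuity follows from \eqref{eLR} and Duhamel's formula.)

Expand $X_{j,l}(v;z)=\sum_kX_{j,l}^{(k)}(z)\,e^{2\pi ikv}$. For $s\in\R$, define the family $Q(\mu,s;z)$ by
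\begin{equation}\label{eQ}
Q_{[j,l]}=s\,X_{j,l}^{(0)}(z)+\sum_{k\neq0}\frac{\hat\mu(k)}{2\pi ik}\,X_{j,l}^{(k)}(z).
\end{equation}
Only the numbers $\hat\mu(k)=\overline{\hat\mu(-k)}$ enter this definition. By \eqref{ebound} we have $\|X_{j,l}^{(k)}\|\leq C\kappa^{l-j}e^{-2\pi\rho|k|}$. So \eqref{eLR} holds for this family with $J=C(|s|+\|\mu\|_+)$.

\begin{thm}\label{tformula}
Let $\U$ be a circuit from $z$ to $z'$, let $c\in\Z$, and let $s$ be any real number congruent to $\int v\,d\mu_c(v)$ modulo $2$. Then
\[
\U(\sigma_c^\alpha)=e^{\ad Q(\mu_c,s;z')}\,S_c^\alpha(z_c;z').
\]
\end{thm}
\begin{proof}
By truncation and the continuity just recalled, we may assume that the circuit is finite. Let $[-N,N]$ contain $c$ and all gates. We mark by a prime the transfer matrices of the configuration $z'$.

By Lemma \ref{linv}, $T_c(v;A)$ is obtained from $T_{-N-1}(v;A)=\tr_a(M_{[-N,N]}A_a)$ by conjugation with $\prod_{m\leq c}T(z_m)$. The same holds for $z'$. By Lemma \ref{lcov}, conjugation with $U$ takes $T(v)$ to $T'(v)$ and $T_{-N-1}(v;A)$ to $T'_{-N-1}(v;A)$. Hence
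\[
UT_c(v;A)U^{-1}=\Omega\,T'_c(v;A)\,\Omega^{-1},\qquad\Omega=\prod_{m\leq c}T'(z_m)\,T'(z'_m)^{-1}.
\]
The operator $\Omega$ is unitary, since each $z_m$ is an entry of $z'$, and it commutes with $T'(v)$. As $\sigma_c^\alpha=T(z_c)^{-1}T_c(z_c;\sigma^\alpha)$, we obtain the exact identity
\begin{equation}\label{eexact}
U\sigma_c^\alpha U^{-1}=\Omega\;T'(z_c)^{-1}T'_c(z_c;\sigma^\alpha)\;\Omega^{-1}.
\end{equation}

We now let $N\to\infty$ with the circuit fixed. By Lemma \ref{lasym} the middle factor tends to $S_c^\alpha(z_c;z')$. Write $s=2d+\sum_{m\leq c}(z_m-z'_m)$ with $d\in\Z$. The matrices $T'(v)$ commute, are $2$-periodic, and are invertible for real $v$ and large $N$. Therefore
\[
\Omega=\exp\Bigl[\Bigl(\int_0^{2d}+\sum_{m\leq c}\int_{z'_m}^{z_m}\Bigr)T'(v)^{-1}\partial_vT'(v)\,dv\Bigr].
\]
The total length of the paths of integration does not depend on $N$. Integration along them sends $1$ to $s$, and $e^{2\pi ikv}$ to $\hat\mu_c(k)/2\pi ik$ for $k\neq0$. By Lemma \ref{lasym}, the exponent is the sum of an imaginary scalar, the operators \eqref{eQ} for the arcs of the circle, and an operator $\Delta$ with $\|\Delta\|\to0$. Dropping $\Delta$ changes the exponential by at most $e^{\|\Delta\|}-1$, because the rest is skew-Hermitian. So the right-hand side of \eqref{eexact} tends to the expression in the theorem. The left-hand side does not depend on $N$.
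\end{proof}

\section{The light cone}\label{sU}

\begin{thm}\label{tupper}
There are $C,\gamma>0$, depending only on $\tau,\eta,\rho$, such that for every circuit and all local $A$ and $B$,
\[
\|[\U(B),A]\|\leq C\|A\|\|B\|\sum_{c\in\supp B}\exp\bigl(C\|\mu_c\|_+-\gamma\dist(c,\supp A)\bigr).
\]
The same bound holds for $\U^{-1}$.
\end{thm}

Thus the spin at $c$ is spread over $O(1+\|\mu_c\|_+)$ sites, up to an exponential tail. The flux through one adjacent bond controls this, whatever happens elsewhere.

\begin{proof}
Let first $B=\sigma_c^\alpha$, and put $d=\dist(c,\supp A)$. Use Theorem \ref{tformula} with $0\leq s<2$, and apply \eqref{eLR} to each term $S^\alpha_{j,c}$. The commutator has norm at most
\[
C\|A\|\sum_{j\leq c}\kappa^{c-j}(c-j+1)\,e^{C\|\mu_c\|_+-\gamma(d-(c-j))}.
\]
We may take $\gamma$ in \eqref{eLR} so small that $\kappa e^\gamma<1$. Then the sum converges and gives the claim.

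For general $B$, average $A$ over conjugation by $1$ and the three operators $\U(\sigma_c^\alpha)$, successively for all $c\in\supp B$. The result $\bar A$ commutes with $\U(B)$. Each averaging is a contraction, so
\[
\|A-\bar A\|\leq\sum_{c\in\supp B}\max_\alpha\|[\U(\sigma_c^\alpha),A]\| .
\]
It remains to note that $\|[\U(B),A]\|\leq2\|B\|\|A-\bar A\|$.
\end{proof}

\section{Sharpness of the light cone}\label{sL}

In this section we fix $c$, and write $\mu=\mu_c$, $D=\|\mu\|_+$ and $E_r=E_{[c-r,c+r]}$.

\begin{thm}\label{tlower}
For every $K\geq1$ there are $\varepsilon,\delta,D_0>0$, depending only on $K,\tau,\eta,\rho$, with the following property. Suppose that a circuit satisfies
\[
D_0\leq\|\mu_c\|_+\leq K\|\mu_c\|_-,
\]
and let $r=\lfloor\varepsilon\|\mu_c\|_+\rfloor$. Then there is an operator $B\neq0$, supported in $[c-r,c+r]$, such that
\[
\|\U(B)-E_{2r}\,\U(B)\|_2\geq\delta\|B\|_2 .
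\]
\end{thm}

In words, a fixed fraction of $B$ travels a distance of the order allowed by Theorem \ref{tupper}. We prove this with two lemmas. In the rest of the section the constants may also depend on $K$. We may assume that the circuit is finite, with gates in $[-N,N]$, where $N$ is as large as we wish.

\subsection{The boost operator}
Put
\[
G(z)=\sum_{m=-N}^NG_m(z),\qquad G_m(z)=X_{[m,N]}(z_m;z).
\]
If all $z_m$ are equal, this is the usual boost operator, the first moment of the energy density of the XYZ chain.

\begin{lemma}\label{lboost}
$UG(z)U^{-1}=G(z')$.
\end{lemma}
\begin{proof}
It is enough to treat one gate $U=\Rc_{j,j+1}(u)$, $u=z_j-z_{j+1}$. For $m<j$ we have $UG_m(z)U^{-1}=G_m(z')$ by Lemma \ref{lcov}. For $m>j+1$ the same identity is trivial.

Since $z_j=z'_{j+1}$, Lemma \ref{lcov} gives $UG_j(z)U^{-1}=X_{[j,N]}(z'_{j+1};z')$. In this sum the terms $X_{j,l}$ with $l>j+1$ vanish, as they contain $L_{j+1}(0)$. Thus
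\[
UG_j(z)U^{-1}=G_{j+1}(z')+f(u),\qquad f(u)=\sum_\alpha\psi_\alpha(u)\varphi_\alpha(0)\,\sigma_j^\alpha\sigma_{j+1}^\alpha .
\]
Interchanging $z$ and $z'$ gives $U^{-1}G_j(z')U=G_{j+1}(z)+f(-u)$. The operator $f(u)$ is even in $u$ and commutes with $U$. Hence $UG_{j+1}(z)U^{-1}=G_j(z')-f(u)$, and $f(u)$ cancels in the sum.
\end{proof}

We center the boost at $c$ by setting
\[
G^c(z)=G(z)-\sum_{m=-N}^cX_{[-N,N]}(z_m;z)=\sum_{j<l}\Bigl(\sum_{m=-N}^j-\sum_{m=-N}^c\Bigr)X_{j,l}(z_m;z).
\]
The term with indices $j,l$ has norm at most $C|j-c|\kappa^{l-j}$. By orthogonality,
\begin{equation}\label{eG}
\|E_rG^c(z)\|_2\leq Cr^{3/2},\qquad r\geq1 .
\end{equation}
For an interval $I$ let $Y_I(z)=\int X_I(v;z)\,d\mu(v)$. Since $\mu$ has total mass zero, the Fourier expansion gives $\|Y_I(z)\|\leq CD|I|$. By Lemmas \ref{lcov} and \ref{lboost},
\begin{equation}\label{eGY}
G^c(z')=U\bigl(G^c(z)+Y_{[-N,N]}(z)\bigr)U^{-1}.
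\end{equation}

\subsection{The charges detect the flux}

\begin{lemma}\label{lnondeg}
There are $n_0$ and $c_0>0$ such that, if $D\leq K\|\mu\|_-$, then $\|Y_I(z)\|_2\geq c_0D$ for every configuration $z$ and every interval $I$ of $n_0$ sites.
\end{lemma}
\begin{proof}
Let $I=[1,n]$. Add two sites $a,b$ on the left, with arbitrary real rapidities $x,y$, so that the order of the sites is $a,b,1,\dots,n$. Move $b$ and then $a$ across $I$, to get the order $1,\dots,n,a,b$. If the tensor factors keep their labels, this circuit is $W=M^a(x)M^b(y)$, where $M^a$, $M^b$ are the monodromy matrices of $I$ with auxiliary spaces $V_a$, $V_b$.

Let $Y^{\rm in}$ and $Y^{\rm out}$ be the operators $\int X\,d\mu$ of the extended chain in the two orders. Then $Y^{\rm out}=WY^{\rm in}W^{-1}$ and $E_IY^{\rm in}=Y_I(z)$. Only the term of $Y^{\rm out}$ belonging to the pair $a,b$ contributes to $\langle Y^{\rm out}\sigma_a^3\sigma_b^3\rangle$. So, with $Z=W^{-1}\sigma_a^3\sigma_b^3W$,
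\[
F(x,y):=\int\psi_3(v-x)\,\varphi_3(v-y)\,d\mu(v)=\langle Y^{\rm in}Z\rangle .
\]

We claim that $\|Z-E_IZ\|\leq Cn\kappa^n$. By \eqref{eforget}, conjugation by $M^a(x)$ turns $\sigma_a^3\sigma_b^3$ into $\sum_{j=1}^nS^3_{j,n}(x)\,\sigma_b^3+O(\kappa^n)$. Conjugate the $j$th term by the factors of $M^b(y)$ belonging to $[j,n]$. The result acts on $b$ and $[j,n]$ and has norm at most $C\kappa^{n-j}$. Expand it in the Pauli matrices of $b$ and conjugate by the remaining $j-1$ factors. By \eqref{eforget}, the part that still acts on $b$ has norm at most $C\kappa^{n-j}\kappa^{j-1}$. Summing over $j$ proves the claim. Since $Z$ is unitary, it follows that
\begin{equation}\label{eF}
|F(x,y)|\leq\|Y_I(z)\|_2+CDn^2\kappa^n .
\end{equation}

The functions $\psi_3$ and $\varphi_3$ are $1$-periodic. By II, $4\varphi_3=\partial_u\log(e_1e_2/e_0e_3)$. Put $q=e^{2\pi i\tau}$ and $\xi=e^{-4\pi h}$. The product formulas for theta functions give
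\[
\varphi_3(u)=-\frac{\pi i}2\sum_{k\in\Z}\frac{\xi^{|k|}+(q/\xi)^{|k|}}{1+q^{|k|}}\,e^{2\pi iku}.
\]
So the $k$th Fourier coefficient of $\varphi_3$ has modulus at least $\frac\pi4\xi^{|k|}$. Since $\psi_3(0)=1$, some Fourier coefficient of $\psi_3$ is nonzero; let $k_0$ be its index. The coefficient of $e^{-2\pi i(k_0x+(k-k_0)y)}$ in $F$ is the product of this number, the $(k-k_0)$th coefficient of $\varphi_3$, and $\hat\mu(k)$. Hence
\[
\sup_{x,y}|F(x,y)|\geq c'\|\mu\|_-\geq c'D/K
\]
with $c'>0$ depending only on $\tau$ and $\eta$. Now take $n=n_0$ in \eqref{eF} so large that $Cn^2\kappa^n\leq c'/2K$.
\end{proof}

\subsection{Proof of Theorem \ref{tlower}}
Let $n_0\leq r\leq D$ and $I=[c-r,c+r]$. This interval contains at least $r/n_0$ disjoint intervals of $n_0$ sites. By Lemma \ref{lnondeg} and orthogonality, $\|Y_I(z)\|_2\geq c_1D\sqrt r$ with $c_1>0$. Put
\[
B=Y_I(z)/\|Y_I(z)\|_2,\qquad B'=\U(B),\qquad\delta'=\|B'-E_{2r}B'\|_2 .
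\]
Then $\|B\|_2=1$ and $\|B\|\leq C\sqrt r$. By \eqref{eGY} and \eqref{eG},
\begin{equation}\label{elow}
|(G^c(z'),B')|=|(G^c(z),B)+(Y_I(z),B)|\geq c_1D\sqrt r-Cr^{3/2}.
\end{equation}

We now bound the left-hand side from above. By \eqref{ediv}, $\|\mu_m\|_+\leq CD$ for $m\in I$. Theorem \ref{tupper} and \eqref{eE} then give $\|B'-E_nB'\|\leq Ce^{CD-\gamma n}$ for $n\geq r$. Choose $r'=\lceil C'D\rceil$ with $C'\geq2$ large enough. Then
\[
|(G^c(z'),B'-E_{r'}B')|\leq\sum_{n\geq r'}\|E_{n+1}G^c(z')\|_2\,\|B'-E_nB'\|_2\leq C .
\]
By \eqref{eG}, the part $E_{2r}B'$ contributes at most $Cr^{3/2}$, and the part $(E_{r'}-E_{2r})B'$ at most $CD^{3/2}\delta'$. Together with \eqref{elow} this gives
\[
c_1D\sqrt r\leq Cr^{3/2}+CD^{3/2}\delta',
\]
with $C$ independent of $r$. Choose $\varepsilon\leq1$ with $C\varepsilon\leq c_1/2$, and let $D_0=n_0/\varepsilon$. For $D\geq D_0$ the number $r=\lfloor\varepsilon D\rfloor$ satisfies $n_0\leq r\leq D$ and $r\geq\varepsilon D/2$. We conclude that $\delta'\geq(c_1/2C)\sqrt{\varepsilon/2}$. \qed

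\section{Solutions of the qKZ equations}\label{sQ}

We use the notation of \ref{ssqkz}, and write $z\cdot m$ and $|z|$ for the Euclidean scalar product and norm on $\R^n$.

\subsection{The fundamental solution}
Assume that $p$ is irrational and that
\begin{equation}\label{edioph}
\Sigma(p)=\sum_{k\geq1}\frac{e^{-2\pi\rho k}}{|\sin\pi kp|}<\infty .
\end{equation}
This holds for every Diophantine $p$, and so for almost every $p$.

\begin{thm}\label{tqkz}
Assume \eqref{edioph}.
\begin{enumerate}
\item[(i)] Every periodic circuit, of any depth, satisfies
\begin{equation}\label{eloc}
\|[\U(B),A]\|\leq Ce^{Cn\Sigma(p)}\|A\|\|B\|\,|\supp B|\,e^{-\gamma\dist(\supp A,\,\supp B)} .
\end{equation}
\item[(ii)] There are a strongly continuous, $2\Gamma$-periodic family of automorphisms $\Phi(z)$, $z\in\cZ$, and a strongly continuous action $g$ of the circle $\R/2\Z$ on $\A$, all satisfying \eqref{eloc}, such that every periodic circuit from $z$ to $z'$ is equal to
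\[
\Phi(z')\circ g\Bigl(\frac{|z'|^2-|z|^2}{2p}\Bigr)\circ\Phi(z)^{-1}.
\]
\end{enumerate}
In particular, $\Psi(z)=\Phi(z)\circ g(|z|^2/2p)$ solves the qKZ equations \eqref{eqkz}. Its monodromy is
\[
\Psi(z+2m)=\Psi(z)\circ g\bigl(2(z\cdot m+|m|^2)/p\bigr),\qquad m\in\Gamma .
\]
\end{thm}
\begin{proof}
For a periodic circuit from $z$ to $z'$ and $k\neq0$ we have
\begin{gather}
\hat\mu_c(k)=\frac1{1-e^{2\pi ikp}}\sum_{j=c-n+1}^c\bigl(e^{2\pi ikz_j}-e^{2\pi ikz'_j}\bigr),\label{emu}\\
s:=\int v\,d\mu_n(v)=\frac{|z'|^2-|z|^2}{2p}.\label{es}
\end{gather}
Both sides of these identities are additive under composition of circuits, so it is enough to check them for one layer $w_j$. If $j\not\equiv c\bmod n$, the layer permutes the entries in $[c-n+1,c]$ and has no gate on $(c,c+1)$. If $j\equiv c$, it replaces the two end entries $z_{c+1}+p$ and $z_c$ by $z_c+p$ and $z_{c+1}$, and its flux is $\delta_{z_c}-\delta_{z_{c+1}}$. This gives \eqref{emu}, and for $c=n$ it gives \eqref{es}.

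By \eqref{emu}, $\|\mu_c\|_+\leq n\Sigma(p)$. So (i) follows from Theorem \ref{tupper}.

To prove (ii), we attach to a periodic circuit the point $(z',z,s)$ of the torus $\mathbb T\times\mathbb T\times\R/2\Z$, where $\mathbb T=\cZ/2\Gamma$. For each fixed $z\in\cZ$, the pairs $(z',s)$ that occur are dense in $\mathbb T\times\R/2\Z$. Indeed, they include the points
\begin{equation}\label{eorbit}
\bigl(z+pm,\ z\cdot m+p|m|^2/2\bigr),\qquad m\in\Gamma .
\end{equation}
A nontrivial character of the torus, evaluated at these points, is $e^{2\pi iP(m)}$ for a real polynomial $P$ with an irrational coefficient of positive degree. By Weyl's theorem the points are equidistributed.

Now let $z,z'\in\cZ$ and $s_c\in\R$ be arbitrary. Define $\hat\mu_c(k)$ by \eqref{emu}, and consider
\[
F_c^\alpha(z',z,s_c)=e^{\ad Q(\mu_c,s_c;z')}\,S_c^\alpha(z_c;z').
\]
This function is $2\Gamma$-periodic in $z$ and $z'$. It is continuous, by \eqref{edioph}, \eqref{ebound} and the continuity of $e^{\ad Q}$. By \eqref{ediv}, the first moment of $\mu_c$ for a circuit is $s+\ell_c(z-z')$, where $\ell_c$ is a linear form with integer coefficients. Theorem \ref{tformula} and the density just proved show that $F_c^\alpha(z',z,s_c+2)=F_c^\alpha(z',z,s_c)$ on a dense set, hence everywhere. Therefore
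\[
\Theta(z',z,s)(\sigma_c^\alpha):=F_c^\alpha\bigl(z',z,s+\ell_c(z-z')\bigr)
\]
is a continuous function on $\mathbb T\times\mathbb T\times\R/2\Z$. At the point attached to a circuit it equals $\U(\sigma_c^\alpha)$.

The $\sigma_c^\alpha$ generate $\A$. It follows that each $\Theta(z',z,s)$ extends to an endomorphism of $\A$, which is a strong limit of periodic circuits. These endomorphisms satisfy \eqref{eloc}, depend strongly continuously on the parameters, and obey
\[
\Theta(z'',z',s')\circ\Theta(z',z,s)=\Theta(z'',z,s+s'),\qquad\Theta(z,z,0)=\Id .
\]
To see the first identity, approximate $(z',s)$ by a circuit starting at $z$. Then approximate $(z'',s')$ by a circuit starting where the first one ends, compose the two and pass to the limit. The identities show that each $\Theta$ is invertible. We put $\Phi(z)=\Theta(z,0,0)$ and $g(s)=\Theta(0,0,s)$.
\end{proof}

\subsection{A translation invariant drive}
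Let $u\in\R$. For $t=0,1,2,\dots$, let layer number $t$ consist of the gates $\Rc_{j,j+1}(u+tp)$ with $j\equiv t+1\bmod2$. Let $\U_t$ be the automorphism given by the first $t$ layers.

\begin{corollary}\label{cdrive}
\begin{enumerate}
\item[(i)] If $p$ satisfies \eqref{edioph}, then for every $u$ the bound \eqref{eloc} with $n=2$ holds for all $\U_t^{\pm1}$. Moreover, there is a sequence $t_k\to\infty$ such that $\U_{t_k}^{\pm1}(B)\to B$ in norm for every $B\in\A$.
\item[(ii)] If $p$ is rational with denominator $d$ and $du\notin\Z$, then for large $t$ Theorem \ref{tlower} applies to $\U_{2t}$ with $K$ independent of $t$, and $r$ grows linearly with $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
This is the periodic circuit with $n=2$ and $z=(u/2,-u/2)$ in which $w_1$ and $w_2$ alternate. After $2t$ layers, $z'=z+tp(1,-1)$. The points \eqref{eorbit} with $m=t(1,-1)$, $t\geq0$, are equidistributed. So a subsequence of them tends to $(z,0)$, and (i) follows from Theorem \ref{tqkz}.

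In (ii), the rapidities moving to the right lie in $u/2+p\Z$, and those moving to the left in $-u/2+p\Z$. Each bond carries $t$ gates. Hence $|\hat\mu_c(d)|=t\,|e^{2\pi idu}-1|$, while $\|\mu_c\|_+\leq Ct$.
\end{proof}

In case (i) every state of the infinite chain returns arbitrarily close to itself on any finite set of observables. In particular, no state other than the trace converges to the infinite temperature state.

\medskip
\noindent{\bf Remark.} Assume \eqref{edioph} and run the same layers on a circle of $2N$ sites, where they are products of the qKZ operators \eqref{eexch} with step $Np$. Put $B_t=E_{[c-N+2,\,c+N-2]}\,\U_t(\sigma_c^\alpha)$. One layer acts on $B_t$ in the same way on the circle and on the line. By \eqref{eloc} and \eqref{eE}, the result differs from $B_{t+1}$ by $O(e^{-\gamma N})$. So the image of $\sigma_c^\alpha$ on the circle at time $t$ is $B_t+O(te^{-\gamma N})$, and it stays localized for exponentially long times.

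\section{Random rapidities}\label{sRand}

Let the entries $z_j$ of the initial configuration be independent, with distribution $\nu_1$ for odd $j$ and $\nu_2$ for even $j$. Apply gates alternately to all bonds $(j,j+1)$ with $j$ odd and to all with $j$ even. The odd entries then move to the right and the even ones to the left. Let $\mu_c$ be the flux after $2t$ layers.

\begin{thm}\label{trandom}
Put $\beta=1$ if $\nu_1$ and $\nu_2$ have different images in $\R/\Z$. Put $\beta=1/2$ if the images coincide and are not a point mass. In both cases, for every $\epsilon>0$ there is $K$ such that, for each $c$ and all large $t$,
\[
K^{-1}t^\beta\leq\|\mu_c\|_-\leq\|\mu_c\|_+\leq Kt^\beta
\]
with probability at least $1-\epsilon$. On this event,
\[
\|[\U(\sigma_c^\alpha),A]\|\leq C\|A\|\exp\bigl(CKt^\beta-\gamma\dist(c,\supp A)\bigr)
\]
for all local $A$. Moreover, the conclusion of Theorem \ref{tlower} holds with $r$ of order $t^\beta$ and with $\delta$ independent of $t$.
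\end{thm}
\begin{proof}
We have $\hat\mu_c(k)=\sum_{j=1}^t(e^{2\pi ikx_j}-e^{2\pi iky_j})$, where the $x_j$ and $y_j$ are independent with distributions $\nu_1$ and $\nu_2$. So $\|\mu_c\|_+\leq Ct$ always. In the first case the summands have nonzero mean for some $k\geq1$, and the law of large numbers gives the lower bound.

In the second case all means vanish, so the expectation of $|\hat\mu_c(k)|$ is at most $\sqrt{2t}$. Markov's inequality gives the upper bound. By the central limit theorem, $t^{-1/2}\hat\mu_c(1)$ converges in distribution to a nonzero centered Gaussian vector. This has no atom at zero, which gives the lower bound. The last two claims follow from Theorems \ref{tupper} and \ref{tlower}.
\end{proof}

\section{Fusion}\label{sF}

It remains to prove Proposition \ref{pdecay}. On the real axis the matrix $L_j(u)$ need not be a contraction, so we cannot estimate the product factor by factor. Instead we use the fact that $L_j$ is a fused $R$-matrix, which becomes unitary on a line parallel to the real axis.

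Let $\omega$ be the diagonal $3\times3$ matrix with entries
\[
\omega_\alpha=e_\alpha(2\eta)=\frac{\vartheta_\alpha(0)}{\vartheta_\alpha(2\eta)},\qquad\alpha=1,2,3.
\]
These entries are positive. Indeed, $\theta_2$ and $\theta_3$ are positive on the imaginary axis, and $\theta_4(iy)>0$ for $|y|<\Im\tau/2$. By \eqref{regime} this includes $y=2h$.

\begin{lemma}\label{lfusion}
If $\Im u=-h$, then $L_j(u)^*\,\omega\,L_j(u)=\omega$ as operators on $\C^3\otimes V$.
\end{lemma}
\begin{proof}
Identify $\End(V_a)$ with $V_1\otimes V_2$ by $A\mapsto(A\otimes1)b_0$, and let $V_3$ be the site $j$. We have $(\sigma^\alpha\otimes1)b_0=-(1\otimes\sigma^\alpha)b_0$. So left multiplication by $\sigma^\alpha$ becomes $\sigma_1^\alpha$, and right multiplication becomes $-\sigma_2^\alpha$. By III, the map $A\mapsto R_{aj}(u)^{-1}A\,R_{aj}(u)$ is therefore represented by
\[
\mathcal L(u)=R_{13}(-u)\tilde R_{23}(u)=\frac{\vartheta_0(u)}{\vartheta_0(u+2\eta)}\,R_{13}(-u)R_{23}(-u-2\eta).
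\]
By \eqref{eL}, $L_j(u)$ is the block of $\mathcal L(u)$ with rows and columns $b_1,b_2,b_3$.

Let $u=v-\eta$ with $v$ real. The scalar factor $\lambda=\vartheta_0(v-\eta)/\vartheta_0(v+\eta)$ has modulus one, and
\[
\mathcal L=\lambda\,R_{13}(\eta-v)R_{23}(-\eta-v),\qquad
\mathcal L^*=\bar\lambda\,R_{23}(v-\eta)R_{13}(v+\eta).
\]
The Yang--Baxter equation gives
\[
\Rc_{12}(2\eta)\,\mathcal L=\lambda\,R_{13}(-\eta-v)R_{23}(\eta-v)\,\Rc_{12}(2\eta).
\]
Since $R(x)R(-x)=\Id$, it follows that $\mathcal L^*\Rc_{12}(2\eta)\mathcal L=\Rc_{12}(2\eta)$. By II, $\Rc(2\eta)$ is diagonal in the basis $b_0,\dots,b_3$, with entries $0,\omega_1,\omega_2,\omega_3$. The block of the last identity with rows and columns $b_1,b_2,b_3$ is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pdecay}]
Let $f(v)=L_I(v)_{\beta\alpha}$. This operator valued function is $2$-periodic and holomorphic for $|\Im v|<2h$. On the line $\Im v=-h$, the operator $\omega^{1/2}L_I(v)\,\omega^{-1/2}$ is a product of unitaries, by Lemma \ref{lfusion}. So on that line
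\[
\|f(v)\|\leq C_0=\bigl(\max_\alpha\omega_\alpha/\min_\alpha\omega_\alpha\bigr)^{1/2}.
\]
Since $f$ is Hermitian on the real axis, $f(\bar v)=f(v)^*$, and the same bound holds on the line $\Im v=h$. By the maximum principle it holds in the strip $|\Im v|\leq h$.

Fix $v_0$ with $|\Im v_0|\leq\rho$. For each $j\in I$ choose $\zeta_j\in z_j+\Z$ with $|\Re v_0-\zeta_j|\leq1/2$. The factor $L_j(v-z_j)$ vanishes at $v=\zeta_j$. Hence $f$ vanishes at all the points $\zeta_j$, counted with multiplicity. The function $\tanh(\pi(v-\zeta_j)/4h)$ maps the strip $|\Im v|<h$ conformally onto the unit disc and sends $\zeta_j$ to $0$. Applying the Schwarz lemma repeatedly to the matrix elements of $f$ between unit vectors, we get
\[
\|f(v_0)\|\leq C_0\prod_{j\in I}\Bigl|\tanh\frac{\pi(v_0-\zeta_j)}{4h}\Bigr|\leq C_0\,\kappa^{|I|}.
\]
Here $\kappa$ is the maximum of $|\tanh(\pi x/4h)|$ on the rectangle $|\Re x|\leq1/2$, $|\Im x|\leq\rho$. It is less than $1$ because $\rho<h$.
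\end{proof}

\begin{thebibliography}{WLZY}

\bibitem[B1]{B1} R. J. Baxter, {\it Partition function of the eight-vertex lattice model}, Ann. Physics 70 (1972), 193--228.

\bibitem[B2]{B2} R. J. Baxter, {\it Solvable eight-vertex model on an arbitrary planar lattice}, Philos. Trans. Roy. Soc. London A 289 (1978), 315--346.

\bibitem[BKP]{BKP} B. Bertini, P. Kos and T. Prosen, {\it Exact spectral statistics in strongly localised circuits}, arXiv:2110.15938.

\bibitem[EHD]{EHD} D. V. Else, W. W. Ho and P. T. Dumitrescu, {\it Long-lived interacting phases of matter protected by multiple time-translation symmetries in quasiperiodically driven systems}, Phys. Rev. X 10 (2020), 021032.

\bibitem[FR]{FR} I. Frenkel and N. Reshetikhin, {\it Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. 146 (1992), 1--60.

\bibitem[FTV]{FTV} G. Felder, V. Tarasov and A. Varchenko, {\it Solutions of the elliptic qKZB equations and Bethe ansatz I}, Amer. Math. Soc. Transl. Ser. 2, 180 (1997), 45--75.

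\bibitem[GK]{GK} F. G\"ohmann and V. E. Korepin, {\it Solution of the quantum inverse problem}, J. Phys. A 33 (2000), 1199--1220.

\bibitem[IMP]{IMP} E. Ilievski, M. Medenjak and T. Prosen, {\it Quasilocal conserved operators in the isotropic Heisenberg spin-1/2 chain}, Phys. Rev. Lett. 115 (2015), 120601.

\bibitem[JMN]{JMN} M. Jimbo, T. Miwa and A. Nakayashiki, {\it Difference equations for the correlation functions of the eight-vertex model}, J. Phys. A 26 (1993), 2199--2209.

\bibitem[KGRG]{KGRG} A. C. Keser, S. Ganeshan, G. Refael and V. Galitski, {\it Dynamical many-body localization in an integrable model}, arXiv:1506.05455.

\bibitem[KMT]{KMT} N. Kitanine, J. M. Maillet and V. Terras, {\it Form factors of the XXZ Heisenberg spin-1/2 finite chain}, Nuclear Phys. B 554 (1999), 647--678.

\bibitem[KRS]{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, {\it Yang--Baxter equation and representation theory I}, Lett. Math. Phys. 5 (1981), 393--403.

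\bibitem[LCC]{LCC} D. M. Long, P. J. D. Crowley and A. Chandran, {\it Many-body localization with quasiperiodic driving}, arXiv:2108.04834.

\bibitem[LR]{LR} E. H. Lieb and D. W. Robinson, {\it The finite group velocity of quantum spin systems}, Comm. Math. Phys. 28 (1972), 251--257.

\bibitem[MT]{MT} J. M. Maillet and V. Terras, {\it On the quantum inverse scattering problem}, Nuclear Phys. B 575 (2000), 627--644.

\bibitem[NSY]{NSY} B. Nachtergaele, R. Sims and A. Young, {\it Quasi-locality bounds for quantum lattice systems I}, J. Math. Phys. 60 (2019), 061101.

\bibitem[P]{P} P. R. Pasnoori, {\it Integrability of the Kondo model with time dependent interaction strength}, preprint (2025).

\bibitem[S+]{S+} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra and C. Sun, {\it Integrable time-dependent quantum Hamiltonians}, Phys. Rev. Lett. 120 (2018), 190402.

\bibitem[Sk]{Sk} E. K. Sklyanin, {\it Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. 16 (1982), 263--270.

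\bibitem[Ta]{Ta} T. Takebe, {\it A system of difference equations with elliptic coefficients and Bethe vectors}, Comm. Math. Phys. 183 (1997), 161--181.

\bibitem[Te]{Te} M. G. Tetel'man, {\it Lorentz group for two-dimensional integrable lattice systems}, Soviet Phys. JETP 55 (1982), 306--310.

\bibitem[Th]{Th} H. B. Thacker, {\it Corner transfer matrices and Lorentz invariance on a lattice}, Physica D 18 (1986), 348--359.

\bibitem[VZP]{VZP} M. Vanicat, L. Zadnik and T. Prosen, {\it Integrable Trotterization: local conservation laws and boundary driving}, Phys. Rev. Lett. 121 (2018), 030606.

\bibitem[WLZY]{WLZY} S. Wang, C. Liang, H. Zhao and Z.-C. Yang, {\it Anomalous spin transport in integrable random quantum circuits}, arXiv:2602.09098.

\end{thebibliography}
\end{document}
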